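\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{REM}[TEO]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\II}{\mathcal I}
\newcommand{\proj}{\mathbb P}
\newcommand{\Co}{\mathbb C}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Property $N_p$ and Betti numbers of Prym-canonical binary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general Prym-canonical binary curve of genus $g$ has property $N_p$ whenever $g\geq 2p+7$. More generally, fix the gluing constants of a line bundle $A$ of bidegree $(0,0)$. In the same range, $\omega_C\otimes A$ has property $N_p$ on a general binary curve $C$ if and only if at least $p+3$ nodes must be normalized to make $A$ trivial. In odd genus we determine for which $A$ the resolution is natural. We also give a criterion for individual curves, and an explicit example over $\mathbb Q$ in every genus $g\geq 7$.
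\end{abstract}

\maketitle

\setlength{\parskip}{.05 in}

\section{Introduction}

Let $C$ be a connected nodal projective curve over $\Co$ and $L$ a line bundle on $C$. Following Green \cite{gr}, denote by $K_{p,q}(C,L)$ the cohomology of
$$\Lambda^{p+1}H^0(L)\otimes H^0(L^{q-1})\rightarrow \Lambda^{p}H^0(L)\otimes H^0(L^{q})\rightarrow \Lambda^{p-1}H^0(L)\otimes H^0(L^{q+1}),$$
and by $b_{p,q}$ its dimension. We say that $L$ has property $N_p$ if it is globally generated and $K_{i,q}(C,L)=0$ for $i\leq p$, $q\geq 2$. Voisin \cite{v02}, \cite{v05} proved that the canonical bundle of a general curve of genus $g$ has property $N_p$ for $g\geq 2p+3$, as predicted by Green.

Suppose now that $L=\omega_C\otimes A$, with $A$ of order two. The Prym-Green conjecture of \cite{fl} predicts property $N_p$ for a general smooth pair $(C,A)$ of genus $g\geq 2p+6$. In the form given in \cite{cfes}, it predicts that the resolution is \emph{natural}, meaning here that $L$ is globally generated and $b_{p,1}\cdot b_{p-1,2}=0$ for all $p$. Farkas and Kemeny proved this in odd genus, first for order two \cite{fk1} and then for torsion bundles of any order \cite{fk2}. In even genus the conjecture fails for $g=8$ \cite{cfvv} and $g=16$ \cite{tr}. It has been checked by computer in the other even genera up to $30$ (\cite{cfes}, \cite{pw}).

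A binary curve of genus $g$ is the union of two smooth rational curves which cross transversally at $g+1$ points. Colombo and Frediani \cite{cf} considered the bundle $A$ obtained by gluing with the sign $+$ at $[\frac g2]+1$ nodes and with the sign $-$ at the others. We call these pairs \emph{Prym-canonical binary curves}. The main theorem of \cite{cf} is that, for general such curves, property $N_p$ passes from one genus to the next. A starting genus has to be found separately for each $p$, and in \cite{cf} this is done by computer for $p\leq 4$. The results on smooth curves do not supply one by semicontinuity, because binary curves lie in codimension $g+1$ in $\overline{\mathcal M}_g$.

Here we prove an unconditional statement for all $p$ and for all line bundles $A$ of degree zero on both components. Define the \emph{weight} $w(A)$ as the least number of nodes that must be normalized to make $A$ trivial. Our main result (Theorem \ref{main}) says that, for any fixed gluing constants and a general binary curve of genus $g\geq 2p+7$,
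$$\omega_C\otimes A \text{ has property } N_p \quad\Longleftrightarrow\quad w(A)\geq p+3.$$
In particular a general Prym-canonical binary curve has property $N_p$ for all $g\geq 2p+7$ (Corollary \ref{prym}). In odd genus the resolution is natural if and only if $w(A)\geq\frac{g-1}{2}$ (Theorem \ref{betti}). So the Prym-Green conjecture in odd genus already holds on binary curves. By smoothing the nodes one recovers the theorem of Farkas and Kemeny for every torsion order.

In the last section we replace generality by explicit conditions on the nodes (Theorem \ref{crit}). For every $g\geq7$ this gives a Prym-canonical binary curve with integer nodes having property $N_p$ for all $p\leq\frac{g-7}{2}$ (Corollary \ref{explicit}).

Property $N_p$ never holds if $g\leq 2p+5$ or if $w(A)\leq p+2$. We do not settle the one remaining case, $g=2p+6$ with $w(A)\geq p+3$. A positive answer there would imply the Prym-Green conjecture in that even genus. The failure in genus $8$ shows that $2p+7$ cannot be replaced by $2p+6$ in our theorem (Remark \ref{sharp}).

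The idea of the proof is to let pairs of nodes with different gluing constants collide. In the limit the space of sections splits as a direct sum, with one summand for each component. The Koszul map then becomes a sum of maps presenting bigraded Koszul modules, and we apply the vanishing theorem of Raicu and Sam \cite{rs}. The translation into Koszul modules is a form of the Hermite reciprocity used for Green's conjecture in \cite{afprw} and \cite{rs}. The passage through line bundles of degree $2g$ is borrowed from \cite{fk1}, and the comparison with partial normalizations from \cite{cf}.

\section{Binary curves and their Koszul cycles}

\subsection{Construction of the curves and of the line bundles}

Let $g\geq 3$ and $n=g+1$. Take two projective lines $C_1$, $C_2$ with affine coordinates $x$, $y$. Choose distinct numbers $a_1,\dots,a_n$ and distinct numbers $b_1,\dots,b_n$. The binary curve $C$ is obtained by identifying $a_\nu\in C_1$ with $b_\nu\in C_2$ for each $\nu$.

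For $\lambda\in(\Co^*)^n$, let $A=A(\lambda)$ be the line bundle whose local sections are the pairs of functions $(s_1,s_2)$ with $s_2(b_\nu)=\lambda_\nu s_1(a_\nu)$. Every line bundle of bidegree $(0,0)$ has this form, and $\lambda$ is unique up to a scalar. The weight of $A$ is
$$w(\lambda)=n-\max_{c\in\Co^*}\#\{\nu \mid \lambda_\nu=c\}.$$
A Prym-canonical binary curve has weight $[\frac{g+1}{2}]$. The word \emph{general} will always refer to the position of the points, the vector $\lambda$ being fixed.

Set $\FF=\Co(x)\times\Co(y)$, and identify $(\phi,\psi)\in\FF$ with the pair of forms $(\phi\,dx,-\psi\,dy)$. Then
\begin{align*}
H&:=H^0(\omega_C)=\Big\{\sum_\nu r_\nu\Big(\frac1{x-a_\nu},\frac1{y-b_\nu}\Big)\ \Big|\ \sum_\nu r_\nu=0\Big\},\\
V&:=H^0(\omega_C\otimes A)=\Big\{\sum_\nu r_\nu\Big(\frac1{x-a_\nu},\frac{\lambda_\nu}{y-b_\nu}\Big)\ \Big|\ \sum_\nu r_\nu=\sum_\nu\lambda_\nu r_\nu=0\Big\}.
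\end{align*}
If $A$ is nontrivial, then $\dim V=g-1$ and $H^1(\omega_C\otimes A)=0$.

Given smooth points $x_0\in C_1$ and $y_0\in C_2$, put $L^+=\omega_C\otimes A(x_0+y_0)$. It has degree $2g$, and $V^+:=H^0(L^+)$ has the basis
\begin{equation}\label{basis}
e_\nu=\Big(\frac1{x-a_\nu}-\frac1{x-x_0},\ \frac{\lambda_\nu}{y-b_\nu}-\frac{\lambda_\nu}{y-y_0}\Big),\qquad \nu=1,\dots,n.
\end{equation}
A term involving $x_0$ or $y_0$ is omitted if that point is at infinity. We have $V\subset V^+$ and $H^1(L^+)=0$. The space $V^+$ restricts to a complete linear series on each component, so $L^+$ is globally generated.

Normalizing the node $\nu$ amounts to imposing $r_\nu=0$. Hence the spaces $H$ and $V$ of a partial normalization are subspaces of those of $C$.

\begin{LEM}\label{bpf}
Assume $w(\lambda)\geq2$. If $C$ is general, or if two of the $\lambda_\nu$ are equal, then $\omega_C\otimes A$ is globally generated.
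\end{LEM}

\begin{proof}
Evaluation at a point is a linear form in the $r_\nu$. The point is a base point if and only if the vector of coefficients lies in the span of $(1,\dots,1)$ and $\lambda$. At a node this vector is a coordinate vector, which would force $w(\lambda)=1$. At a smooth point of $C_1$ it is $(\frac1{x-a_\nu})_\nu$, or $(a_\nu)_\nu$ if $x=\infty$. So a base point there gives an automorphism of $\proj^1$ sending each $a_\nu$ to $\lambda_\nu$. Similarly, a smooth base point on $C_2$ gives an automorphism sending each $b_\nu$ to $\lambda_\nu^{-1}$. Since $n\geq4$, either hypothesis excludes this.
\end{proof}

\subsection{Koszul cycles}

For finite dimensional subspaces $U,W\subset\FF$, let
$$\ZZ_l(U,W)=\ker\big(\Lambda^lU\otimes W\rightarrow\Lambda^{l-1}U\otimes\FF\big)$$
be the kernel of the Koszul map. We use the following properties.
\begin{enumerate}
\item[(Z1)] If $U\subset U'$ and $W\subset W'$, then $\ZZ_l(U,W)\subset\ZZ_l(U',W')$.
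\item[(Z2)] Multiplying $U$ by a unit of $\FF$ does not change $\dim\ZZ_l(U,W)$.
\item[(Z3)] If bases of $U$ and $W$ vary algebraically, then $\dim\ZZ_l(U,W)$ is upper semicontinuous.
\item[(Z4)] If $\ZZ_l(U,W)=0$, then $\ZZ_{l+1}(U,W)=0$.
\end{enumerate}
The first two are clear. For (Z3), clear denominators to obtain a matrix whose entries are regular functions of the parameters. For (Z4), contraction with any element of $U^\vee$ sends cycles to cycles.

The next lemma is standard (see \cite{gr}). We include the argument because $C$ is reducible.

\begin{LEM}\label{dual}
Let $L$ be either $\omega_C\otimes A$ with $A$ nontrivial, or $L^+$. Assume that $L$ is globally generated. Set $U=H^0(L)$, $r=\dim U-1$ and $d=\deg L$. Then:
\begin{enumerate}
\item $K_{p,1}(C,L)=\ZZ_p(U,U)/\Lambda^{p+1}U$, and $K_{p,q}(C,L)=0$ for $q\geq3$.
\item For $0\leq p\leq r-1$ we have $K_{p,2}(C,L)^\vee\cong\ZZ_{r-1-p}(U,H)$. Property $N_p$ holds if and only if this space is zero.
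\item For $1\leq p\leq r$ we have $b_{p,1}-b_{p-1,2}=p\binom rp\big(\frac{r+1}{p+1}-\frac dr\big)$.
\end{enumerate}
\end{LEM}

\begin{proof}
The formula for $K_{p,1}$ is the definition. Let $M$ be the kernel of $U\otimes\OO_C\to L$. As $L$ is globally generated and $H^1(L)=0$, we have $H^1(L^q)=0$ for all $q\geq1$. The sequences
$$0\to\Lambda^{p+1}M\to\Lambda^{p+1}U\otimes\OO_C\to\Lambda^pM\otimes L\to0$$
give $K_{p,q}(C,L)=H^1(\Lambda^{p+1}M\otimes L^{q-1})$ for $q\geq2$. This vanishes for $q\geq3$, since the bundle is a quotient of $\Lambda^{p+2}U\otimes L^{q-2}$.

As $\det M=L^{-1}$, Serre duality gives
$$K_{p,2}(C,L)^\vee\cong H^0(\Lambda^{r-1-p}M\otimes\omega_C)=\ZZ_{r-1-p}(U,H).$$
With (Z4) this proves (2). Finally $b_{p,1}-b_{p-1,2}=\chi(\Lambda^pM\otimes L)-\binom{r+1}{p+1}$, and (3) follows from Riemann-Roch.
\end{proof}

For $L=\omega_C\otimes A$, formula (3) of the lemma reads
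\begin{equation}\label{euler}
b_{p,1}-b_{p-1,2}=\frac{p(g-2p-4)}{g-2}\binom{g-1}{p+1}.
\end{equation}

\begin{PROP}\label{nec}
Let $C$ be any binary curve and let $A=A(\lambda)$ be nontrivial. If $\omega_C\otimes A$ has property $N_p$, then $g\geq2p+6$ and $w(\lambda)\geq p+3$.
\end{PROP}

\begin{proof}
If $g<2p+6$, then \eqref{euler} gives $b_{p',2}>0$ for $p'=\min(p,g-3)$. So $g\geq 2p+6$.

Put $l=g-3-p$, and scale $\lambda$ so that $1$ is a most frequent value. The elements of $H$ with $r_\nu=0$ whenever $\lambda_\nu\neq1$ form a subspace $H'\subset H\cap V$ of dimension $g-w(\lambda)$. The Koszul map embeds $\Lambda^{l+1}H'$ in $\ZZ_l(V,H)$, which is zero by Lemma \ref{dual}. Hence $g-w(\lambda)\leq l$.
\end{proof}

\section{A vanishing theorem in degree $2g$}

We first recall the theorem of Raicu and Sam. Let $V_1,V_2$ be complex vector spaces of dimensions $n_1,n_2\geq2$, and put $S_{d,e}=\mathrm{Sym}^dV_1\otimes\mathrm{Sym}^eV_2$. A subspace $K\subset V_1\otimes V_2$ gives a complex of Koszul maps
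\begin{equation}\label{rscomplex}
K\otimes S_{d,e}\rightarrow (V_1\otimes S_{d,e+1})\oplus (V_2\otimes S_{d+1,e})\rightarrow S_{d+1,e+1},
\end{equation}
in which the second map is surjective.

\begin{TEO}[{\cite[Section 3]{rs}}]\label{RS}
If $K^\perp\subset V_1^\vee\otimes V_2^\vee$ contains no nonzero tensor of rank at most two, then \eqref{rscomplex} is exact in the middle for $(d,e)=(n_2-2,n_1-2)$.
\end{TEO}

Denote by $P_d$ the space of polynomials of degree at most $d$ in one variable, with $P_{-1}=0$. Let $a,b$ be the coordinates of $\mathbb A^2$.

\begin{DEF}
A subscheme $\Gamma\subset\mathbb A^2$ of length $2l$ is \emph{nonresonant} if, whenever $i+j=l$, no nonzero polynomial
$$f_1(a)h_1(b)-f_2(a)h_2(b),\qquad f_1,f_2\in P_i,\quad h_1,h_2\in P_j,$$
vanishes on $\Gamma$.
\end{DEF}

Our examples are suggested by the unions of two scrolls studied in \cite{es}.

\begin{LEM}\label{lines}
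Let $\Gamma_0\subset\{b=a\}$ and $\Gamma_1\subset\{b=a+1\}$ be subschemes of length $l$. Let $\sigma_0$, $\sigma_1$ be the sums of the $a$-coordinates of their points, counted with multiplicity. If $\sigma_0-\sigma_1\notin\{0,1,\dots,l\}$, then $\Gamma_0\cup\Gamma_1$ is nonresonant.
\end{LEM}

\begin{proof}
Suppose that $F=f_1h_1-f_2h_2\neq0$ vanishes on $\Gamma_0\cup\Gamma_1$, and let $c$ be its coefficient of $a^ib^j$. Both $F(a,a)$ and $F(a,a+1)$ have degree at most $l$, with $c$ as coefficient of $a^l$. The coefficient of $a^{l-1}$ in $F(a,a+1)-F(a,a)$ is $jc$. If $c\neq0$, comparing the sums of the roots gives $\sigma_0-\sigma_1=j$, which is excluded. So $c=0$, and both polynomials vanish identically.

In particular $F$ is not a product $f(a)h(b)$. Hence $f_1,f_2,h_1,h_2$ are nonzero and $u=f_1/f_2$ is nonconstant. The two identities give $u=h_2/h_1$ and $u(a)=u(a+1)$. This is impossible for a nonconstant rational function.
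\end{proof}

Let $\Gamma\subset\mathbb A^2$ be a finite scheme whose algebra $\OO_\Gamma$ is generated by $a$, and also by $b$. For $\rho\in\OO_\Gamma^\vee$, the rational function
$$\rho\Big(\frac1{x-a}\Big)=\sum_{m\geq0}\rho(a^m)x^{-m-1}$$
determines $\rho$. We set
$$H_\Gamma=\Big\{\Big(\rho\Big(\frac1{x-a}\Big),\rho\Big(\frac1{y-b}\Big)\Big)\ \Big|\ \rho\in\OO_\Gamma^\vee,\ \rho(1)=0\Big\}\subset\FF.$$
If $\Gamma$ is the set of points $(a_\nu,b_\nu)$, this is $H$.

\begin{PROP}\label{key}
Let $\Gamma$ be as above, of length $2l$ and nonresonant. Then
$$\ZZ_l(P_{l-1}\times P_{l-1},H_\Gamma)=0.$$
\end{PROP}

\begin{proof}
We have $\Lambda^l(P_{l-1}\times P_{l-1})=\bigoplus_{i+j=l}\Lambda^iP_{l-1}\otimes\Lambda^jP_{l-1}$. The $\Co(x)$-component of the Koszul map sends type $(i,j)$ to type $(i-1,j)$, and the $\Co(y)$-component sends it to type $(i,j-1)$. Both components vanish on a cycle. So it is enough to consider a cycle $\gamma$ of a single type $(i,j)$.

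We view $\gamma$ as a polynomial in $x_1,\dots,x_i,y_1,\dots,y_j$ with coefficients in the $\OO_\Gamma$-module $\OO_\Gamma^\vee$. It is alternating in each group of variables, and has degree at most $l-1$ in each variable. The definition of $H_\Gamma$ and the cycle condition give
\begin{equation}\label{cycle}
\gamma(1)=0,\qquad\gamma\Big(\frac1{x_\alpha-a}\Big)=0,\qquad\gamma\Big(\frac1{y_\beta-b}\Big)=0\qquad\text{for all }\alpha,\beta.
\end{equation}

Write $\gamma=(x_\alpha-a)\gamma'+\gamma''$, where $\gamma''$ does not involve $x_\alpha$. Then
$$0=\gamma'(1)+\sum_{m\geq0}\gamma''(a^m)x_\alpha^{-m-1}.$$
Since $\gamma'(1)$ is a polynomial and $a$ generates $\OO_\Gamma$, we get $\gamma''=0$. Thus $\gamma$ is divisible by each $x_\alpha-a$, and likewise by each $y_\beta-b$. These are monic polynomials in distinct variables, so $\gamma$ is divisible by their product. The quotient is again alternating. Therefore
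$$\gamma=\Delta(x)\,\Delta(y)\,f(a)\,h(b)\,G,\qquad f(a)=\prod_\alpha(a-x_\alpha),\quad h(b)=\prod_\beta(b-y_\beta),$$
where $\Delta$ denotes the Vandermonde determinant and $G$ is symmetric in each group of variables. The degree of $G$ is at most $(l-1)-(i-1)-1=j-1$ in each $x_\alpha$, and at most $i-1$ in each $y_\beta$. In particular $G=0$ if $i=0$ or $j=0$.

Assume now $i,j\geq1$, and set $V_1=P_i^\vee$, $V_2=P_j^\vee$. By the theorem on symmetric functions, $G$ is a polynomial of degree at most $j-1$ in the coefficients of $f$, and at most $i-1$ in those of $h$. After homogenizing, we regard it as an element
$$G=G_{f,h}\in\OO_\Gamma^\vee\otimes S_{j-1,i-1}.$$
If the $x_\alpha$ are distinct, then $f$ and the polynomials $f/(a-x_\alpha)$ span $P_i$, and similarly for $h$. So \eqref{cycle} says that the functional $G_{f,h}$ annihilates $P_i\cdot h+f\cdot P_j$. This holds for general $(f,h)$, hence for all $(f,h)$. In other words, $G$ lies in the kernel of
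$$\delta:\OO_\Gamma^\vee\otimes S_{j-1,i-1}\rightarrow(V_1\otimes S_{j-1,i})\oplus(V_2\otimes S_{j,i-1}),$$
$$\delta(G)=\big(G_{f,h}(\,\cdot\;h),\,-G_{f,h}(f\;\cdot\,)\big).$$

Let $K$ be the image of $\OO_\Gamma^\vee$ in $V_1\otimes V_2=(P_i\otimes P_j)^\vee$. Then $\delta$ has the same image as the first map of \eqref{rscomplex}. The space $K^\perp$ consists of the polynomials in $P_i\otimes P_j$ which vanish on $\Gamma$. By nonresonance, Theorem \ref{RS} applies with $n_1=i+1$ and $n_2=j+1$. Put $s=\dim S_{j-1,i-1}=\binom{l-1}{i}\binom{l-1}{j}$. We obtain
\begin{align*}
\operatorname{rk}\delta&=(i+1)\dim S_{j-1,i}+(j+1)\dim S_{j,i-1}-\dim S_{j,i}\\
&=s\Big((i+1)\frac li+(j+1)\frac lj-\frac{l^2}{ij}\Big)=2ls.
\end{align*}
This is the dimension of the source of $\delta$. Hence $G=0$.
\end{proof}

The weight enters through the following observation. Call a pair of indices $\{\nu,\nu'\}$ \emph{mixed} if $\lambda_\nu\neq\lambda_{\nu'}$.

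\begin{LEM}\label{pairs}
A vector $\lambda\in(\Co^*)^{2l}$ admits $l-1$ disjoint mixed pairs if and only if $w(\lambda)\geq l-1$.
\end{LEM}

\begin{proof}
Fix a most frequent value $c$. Every mixed pair contains an index with $\lambda_\nu\neq c$, which proves one implication. Conversely, suppose $w(\lambda)\geq l-1$. If $c$ occurs $l+1$ times, pair each of the other $l-1$ indices with one where the value is $c$. Otherwise every value occurs at most $l$ times. Order the indices so that equal values are consecutive, and pair $\nu$ with $\nu+l$.
\end{proof}

\begin{TEO}\label{tight}
Let $l\geq2$, $g=2l-1$ and $w(\lambda)\geq l-1$. For general $C$, $x_0$ and $y_0$ we have $\ZZ_l(V^+,H)=0$. Equivalently,
$$K_{l-2,2}(C,L^+)=K_{l-1,1}(C,L^+)=0.$$
\end{TEO}

\begin{proof}
The equivalence is Lemma \ref{dual} with $r=2l-1$ and $d=2r$. By (Z3) it is enough to find one example.

By Lemma \ref{pairs} we may label the nodes $1,2,3,3',\dots,l+1,(l+1)'$, in such a way that every pair $\{\mu,\mu'\}$ is mixed. Choose points $(a_\mu,b_\mu)$, $\mu=1,\dots,l+1$, on the two lines of Lemma \ref{lines}. Let $\Gamma$ consist of the first two points together with the other $l-1$ points doubled in the direction $(1,1)$. We arrange that each line carries length $l$. For $l$ odd this is done by putting one simple point on each line, and for $l$ even by putting both on the same line. For a general such choice the $a_\mu$ are distinct, the $b_\mu$ are distinct, and $\Gamma$ is nonresonant.

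Now set
$$a_{\mu'}=a_\mu+t,\quad b_{\mu'}=b_\mu+t\quad(\mu\geq3),\qquad x_0=a_1+t,\quad y_0=b_2+t.$$
For small $t\neq0$ this defines a binary curve with two smooth points. Put
$$\phi_\mu=\frac1{x-a_\mu}-\frac1{x-a_1},\qquad\psi_\mu=\frac1{y-b_\mu}-\frac1{y-b_2}.$$
At $t=0$ the basis \eqref{basis} specializes to
$$e_1=(0,\lambda_1\psi_1),\quad e_2=(\phi_2,0),\quad e_\mu=(\phi_\mu,\lambda_\mu\psi_\mu),\quad e_{\mu'}=(\phi_\mu,\lambda_{\mu'}\psi_\mu).$$
Since $\lambda_\mu\neq\lambda_{\mu'}$, these $2l$ vectors form a basis of
$$U=\langle\phi_\mu\mid\mu\neq1\rangle\times\langle\psi_\mu\mid\mu\neq2\rangle=\frac{P_{l-1}}{\prod_{\mu=1}^{l+1}(x-a_\mu)}\times\frac{P_{l-1}}{\prod_{\mu=1}^{l+1}(y-b_\mu)}.$$

Next put $\tau_\nu=(\frac1{x-a_\nu},\frac1{y-b_\nu})$. The vectors $\tau_\mu-\tau_1$ for $\mu\geq2$, together with $(\tau_{\mu'}-\tau_\mu)/t$ for $\mu\geq3$, form a basis of $H$. At $t=0$ they specialize to a basis of $H_\Gamma$.

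By (Z2) and Proposition \ref{key}, $\ZZ_l(U,H_\Gamma)=0$. So (Z3) gives $\ZZ_l(V^+,H)=0$ for small $t\neq0$.
\end{proof}

\section{Property $N_p$ for general binary curves}

We now come to the main theorem.

\begin{TEO}\label{main}
Let $p\geq0$ and $g\geq2p+7$, and fix a nonconstant $\lambda\in(\Co^*)^{g+1}$. On a general binary curve $C$ of genus $g$, the line bundle $\omega_C\otimes A(\lambda)$ has property $N_p$ if and only if $w(\lambda)\geq p+3$.
\end{TEO}

\begin{proof}
The condition is necessary by Proposition \ref{nec}. Assume that it holds, and put $l=g-3-p$. By Lemmas \ref{bpf} and \ref{dual} we must show that $\ZZ_l(V,H)=0$.

We have $2l-(g+1)=g-2p-7\geq0$. Extend $\lambda$ to $\hat\lambda\in(\Co^*)^{2l}$ by adding $g-2p-7$ new, pairwise distinct values. Then
$$w(\hat\lambda)=w(\lambda)+g-2p-7\geq l-1.$$
Let $\hat C$ be a general binary curve with $2l$ nodes, and let $\hat V^+$, $\hat H$ be its spaces of sections for $\hat\lambda$ and general $x_0,y_0$. Normalizing the added nodes gives a general binary curve $C$ of genus $g$, with $V\subset\hat V^+$ and $H\subset\hat H$. By (Z1) and Theorem \ref{tight},
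$$\ZZ_l(V,H)\subset\ZZ_l(\hat V^+,\hat H)=0.\qedhere$$
\end{proof}

\begin{TEO}\label{betti}
Let $g\geq7$ and $w(\lambda)\geq[\frac{g-1}2]$. On a general binary curve, the Betti numbers of $\omega_C\otimes A(\lambda)$ satisfy
$$b_{p-1,2}=0,\quad b_{p,1}=\frac{p(g-2p-4)}{g-2}\binom{g-1}{p+1}\qquad\text{for } 1\leq p<\frac g2-2,$$
$$b_{p,1}=0,\quad b_{p-1,2}=\frac{p(2p+4-g)}{g-2}\binom{g-1}{p+1}\qquad\text{for } p>\frac g2-2.$$
For odd $g\geq7$ and any nonconstant $\lambda$, the resolution on a general binary curve is natural if and only if $w(\lambda)\geq\frac{g-1}2$.
\end{TEO}

\begin{proof}
The first line follows from Theorem \ref{main} and \eqref{euler}. Put $k=[\frac g2]$. In a minimal resolution the vanishing of $K_{k-1,1}$ implies that of $K_{p,1}$ for all $p\geq k-1$. So for the second line it is enough to prove that $\ZZ_{k-1}(V,V)=\Lambda^kV$.

Assume first that $g=2k+1$. By Lemma \ref{pairs} there are $k$ disjoint mixed pairs, and we may suppose that $\{n-1,n\}$ is one of them. By the same lemma, $\lambda'=(\lambda_1,\dots,\lambda_{2k})$ has weight at least $k-1$. As $\lambda_{n-1}\neq\lambda_n$, the two equations defining $V$ determine $r_{n-1}$ and $r_n$ linearly in terms of $r_1,\dots,r_{2k}$. This gives a basis of $V$.

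Let $a_{n-1},a_n$ tend to a general point $x_0$, and $b_{n-1},b_n$ to a general point $y_0$. Our basis then tends to the basis \eqref{basis} of the space $V^+$ attached to $\lambda'$ and to the first $2k$ nodes. By (Z3) and Theorem \ref{tight} with $l=k$, a general curve satisfies
$$\dim\ZZ_{k-1}(V,V)\leq\dim\ZZ_{k-1}(V^+,V^+)=\binom{2k}{k}=\dim\Lambda^kV.$$

If $g=2k$, add one node with a new gluing constant. We obtain a curve of genus $2k+1$ and weight at least $k$, with space of sections $\hat V\supset V$. By the previous case,
$$\ZZ_{k-1}(V,V)\subset\Lambda^k\hat V\cap(\Lambda^{k-1}V\otimes V)=\Lambda^kV.$$

For $g=2k+1$ the two lines cover every $p\geq1$, so the resolution is natural. Conversely, \eqref{euler} gives $b_{k-2,1}>0$. Hence a natural resolution has $b_{k-3,2}=0$, so property $N_{k-3}$ holds, and $w(\lambda)\geq k$ by Proposition \ref{nec}.
\end{proof}

\begin{COR}\label{prym}
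A general Prym-canonical binary curve of genus $g\geq2p+7$ has property $N_p$. In every odd genus $g\geq7$ it satisfies the Prym-Green conjecture, that is, its resolution is natural.
\end{COR}

\begin{proof}
The weight is $[\frac{g+1}2]$, so Theorems \ref{main} and \ref{betti} apply.
\end{proof}

\begin{REM}\label{smooth}
A line bundle of order $\ell$ on $C$ extends, as a bundle of order $\ell$, to any small deformation of $C$. Take $\lambda_\nu=1$ at half of the nodes and $\lambda_\nu$ equal to a primitive $\ell$-th root of unity at the others. By semicontinuity, Theorem \ref{betti} gives the naturality of the resolution of a general smooth paracanonical curve of odd genus $g\geq7$ and level $\ell$. This is the theorem of \cite{fk1}, \cite{fk2}. Those papers have not been used in the proofs so far.
\end{REM}

\begin{REM}\label{sharp}
For bundles of order two, the only case not decided by Proposition \ref{nec} and Theorem \ref{main} is $g=2p+6$, $w=p+3$. These are the Prym-canonical binary curves of genus $2p+6$. For them, property $N_p$ was verified for $p=0,2,3,4$ in \cite{cf}. It fails for $p=1$ and $p=5$, by \cite{cfvv}, \cite{tr} and the semicontinuity argument of Remark \ref{smooth}. Thus the least genus in which a general Prym-canonical binary curve has property $N_p$ is $6,9,10,12,14,17$ for $p=0,\dots,5$. For every $p$ it is either $2p+6$ or $2p+7$.
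\end{REM}

\section{Property $N_p$ for individual binary curves}

In this section $g=2l-1$ with $l\geq4$, and $x_0$, $y_0$ are the points at infinity of $C_1$, $C_2$. A line bundle is \emph{$(l-1)$-very ample} if every subscheme of length $l$ imposes independent conditions on its sections.

We need a result on smooth curves. Let $X$ be a smooth curve of genus $2l-1$ and $L$ a line bundle of degree $4l-2$ with $K_{l-2,2}(X,L)\neq0$. By \cite[Theorem 1.4]{fk1}, either $\mathrm{Cliff}(X)<l-1$, or $L\cong\omega_X(D-E)$ with $D$, $E$ effective of degrees $l$, $l-2$. In the first case $K_{l-1,1}(X,\omega_X)\neq0$ by the appendix of \cite{gr}, so $X$ has a pencil of degree $l$ by \cite{hr} and \cite{v05}. In either case,
\begin{equation}\label{fk}
\text{at least one of $\omega_X$ and $L$ is not $(l-1)$-very ample.}
\end{equation}
Theorem \ref{tight} allows us to carry this over to every binary curve. Aprodu \cite{ap} used the same kind of argument for the canonical bundle of irreducible nodal curves.

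\begin{TEO}\label{crit}
Let $C$ be a binary curve of genus $2l-1$ and let $\lambda\in(\Co^*)^{2l}$. Assume that:
\begin{enumerate}
\item[(i)] the set of points $(a_\nu,b_\nu)$ is nonresonant;
\item[(ii)] whenever $i+j=l$, $0\neq f\in P_i$, $0\neq h\in P_j$, $\tilde f\in P_{i-1}$, $\tilde h\in P_{j-1}$ and
\begin{equation}\label{interp}
\tilde f(a_\nu)h(b_\nu)=\lambda_\nu f(a_\nu)\tilde h(b_\nu)\qquad\text{for all }\nu,
\end{equation}
we have $\tilde f=\tilde h=0$.
\end{enumerate}
Then $\ZZ_l(V^+,H)=0$, that is, $L^+$ has property $N_{l-2}$. If moreover $A$ is nontrivial and $\omega_C\otimes A$ is globally generated, then $\omega_C\otimes A$ has property $N_{l-4}$.
\end{TEO}

\begin{proof}
The last assertion follows from the first by (Z1) and Lemma \ref{dual}. Suppose then that $K_{l-2,2}(C,L^+)\neq0$.

We first show that one of $\omega_C$ and $L^+$ is not $(l-1)$-very ample. Let $B$ be the base of a versal deformation of the pair $(C,L^+)$. It is a smooth germ. The singular fibres lie over $2l$ smooth hypersurfaces $B_\nu$, one for each node, and $B_0=\bigcap_\nu B_\nu$ parametrizes the deformations which remain binary.

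For a fibre $(X,L)$, with the notation of Lemma \ref{dual}, consider
$$(\Lambda^{l-1}U\otimes U)/\Lambda^lU\rightarrow H^0(X,\Lambda^{l-2}M\otimes L^2).$$
Its kernel is $K_{l-1,1}(X,L)$ and its cokernel is $K_{l-2,2}(X,L)$. Since $H^1(L)$ and $H^1(\Lambda^{l-2}M\otimes L^2)$ vanish, the two sides form vector bundles over $B$. They have the same rank by Lemma \ref{dual}(3). Hence the locus where $K_{l-2,2}\neq0$ has a component $\Sigma$ through the origin of codimension at most one.

The triples $(a,b,\lambda)$ form an irreducible variety, and $K_{l-2,2}(L^+)=0$ on a nonempty open subset of it by Theorem \ref{tight}. So $\Sigma$ does not contain $B_0$, and therefore $\Sigma$ is none of the $B_\nu$. Thus a general point of $\Sigma$ is a smooth curve, and \eqref{fk} holds there. The failure of $(l-1)$-very ampleness is a closed condition on $B$, because the relative Hilbert scheme of points is proper and the spaces of sections have constant dimension. This proves the claim.

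So there is a subscheme $\xi\subset C$ of length $l$ which does not impose independent conditions on $N$, where $N=\omega_C$ or $N=L^+$. By Serre duality there is a homomorphism $\II_\xi\to\omega_C\otimes N^{-1}$ which does not extend to $\OO_C$. Its target is $\OO_C$ or $A^{-1}(-x_0-y_0)$ respectively, and it is given by multiplication by some $(u,v)\in\FF$.

We define effective divisors $D_1$ on $C_1$ and $D_2$ on $C_2$. Away from the nodes they coincide with $\xi$. At a node in the support of $\xi$, let $z_1,z_2$ be local coordinates on the two branches. Let $\alpha,\beta\geq1$ be the least orders of vanishing of elements of $\II_\xi$ on these branches. Then $\II_\xi$ is contained in the ideal $(z_1^\alpha,z_2^\beta)$, which has colength $\alpha+\beta-1$. There are two cases.
\begin{itemize}
\item If the inclusion is strict, we give $D_1$, $D_2$ the multiplicities $\alpha$, $\beta$. The poles of $u$, $v$ have orders at most $\alpha$, $\beta$.
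\item If equality holds, we give them the multiplicities $\alpha$, $\beta-1$. Here $(z_1^\alpha u,0)$ and $(0,z_2^\beta v)$ are local sections of a line bundle, so they vanish at the node. Hence the poles of $u$, $v$ have orders at most $\alpha-1$, $\beta-1$.
\end{itemize}
Thus $\deg D_1+\deg D_2\leq l$. Choose $i\geq\deg D_1$ and $j\geq\deg D_2$ with $i+j=l$. Let $f\in P_i$ and $h\in P_j$ be equations of the finite parts of $D_1$ and $D_2$, and put $\tilde f=uf$, $\tilde h=vh$. These are polynomials. They lie in $P_i$, $P_j$ if $N=\omega_C$, and in $P_{i-1}$, $P_{j-1}$ if $N=L^+$.

At a node in the support of $\xi$ we have $f(a_\nu)=0$ and $\tilde f(a_\nu)h(b_\nu)=0$. At any other node, $u(a_\nu)=v(b_\nu)$ if $N=\omega_C$, and $u(a_\nu)=\lambda_\nu v(b_\nu)$ if $N=L^+$.

If $N=\omega_C$, it follows that $\tilde f(a)h(b)-f(a)\tilde h(b)$ vanishes at all the points $(a_\nu,b_\nu)$. This polynomial is nonzero, because $(u,v)$ is not a constant function on $C$. This contradicts (i). If $N=L^+$, we obtain \eqref{interp} with $(\tilde f,\tilde h)\neq(0,0)$, which contradicts (ii).
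\end{proof}

\begin{COR}\label{explicit}
Let $g\geq7$ and $l=[\frac g2]+1$. The Prym-canonical binary curve of genus $g$ defined by
$$(a_\nu,b_\nu,\lambda_\nu)=\begin{cases}(\nu,\ \nu,\ 1)&\text{for }1\leq\nu\leq l,\\(\nu,\ \nu+1,\ -1)&\text{for }l<\nu\leq g+1\end{cases}$$
has property $N_p$ for every $p\leq\frac{g-7}2$.
\end{COR}

\begin{proof}
The bundle $\omega_C\otimes A$ is globally generated by Lemma \ref{bpf}. As $g-3-l=[\frac{g-7}2]$, we must show that $\ZZ_l(V,H)=0$. For even $g$ the curve is a partial normalization of the curve of genus $g+1$, which has the same $l$. So by (Z1) we may assume $g=2l-1$, and we check the hypotheses of Theorem \ref{crit}.

Condition (i) follows from Lemma \ref{lines}, since $\sigma_0-\sigma_1=-l^2$. For (ii), assume \eqref{interp}. The polynomials
$$\tilde f(a)h(a)-f(a)\tilde h(a)\qquad\text{and}\qquad\tilde f(a)h(a+1)+f(a)\tilde h(a+1)$$
have degree at most $l-1$ and have $l$ roots each, so both are zero. Hence $u=\tilde f/f=\tilde h/h$ satisfies $u(a+1)=-u(a)$. A periodic rational function is constant, so $u=0$. Thus $\tilde f=\tilde h=0$.
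\end{proof}

\end{document}
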